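\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\dbA{{\mathbb A}}\def\dbP{{\mathbb P}}\def\dbQ{{\mathbb Q}}
\def\bfa{{\mathbf a}}\def\bfb{{\mathbf b}}\def\bfe{{\mathbf e}}
\def\bff{{\mathbf f}}\def\bfg{{\mathbf g}}\def\bfh{{\mathbf h}}
\def\bfu{{\mathbf u}}\def\bfv{{\mathbf v}}\def\bfw{{\mathbf w}}
\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\bfF{{\mathbf F}}
\def\bfgam{{\boldsymbol\gamma}}\def\bfmu{{\boldsymbol\mu}}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[Unirationality of Fermat hypersurfaces]{Singly exponential bounds for the\\ unirationality of Fermat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fermat hypersurface of degree $d$ in $\dbP^n$ is unirational in characteristic zero once $n$ is at least twice the $(d+1)$-st Fibonacci number. The bounds previously available were at least doubly exponential in $d$. Similar conclusions are obtained for diagonal forms over $\dbQ$, for smooth sparse forms, and for systems of Prouhet--Tarry--Escott type.
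\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
A smooth hypersurface of degree $d$ is unirational when its dimension is large enough, but the dimension demanded by the known proofs is enormous. Morin \cite{Mor} treated the general hypersurface, and his construction was developed by Ramero \cite{Ram} and by Paranjape and Srinivas \cite{PS}. Harris, Mazur and Pandharipande \cite{HMP} extended the conclusion to every smooth hypersurface in characteristic zero, and asked how far the bound on the dimension can be reduced. Beheshti and Riedl \cite{BR} showed that $n\ge 2^{d!}$ suffices for a smooth hypersurface in $\dbP^n$. For the general hypersurface of degree $d\ge 6$, Cheng \cite{Che} has recently obtained the condition $n\ge 2^{(d-1)2^{d-5}}$. As he observes, this leaves the theory a full exponential away from Birch's theorem \cite{Bir}, which gives the Hasse principle for non-singular forms in more than $(d-1)2^d$ variables. We know of no better bound in characteristic zero even for the Fermat hypersurface.

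In this paper we remove the second exponential for Fermat hypersurfaces, and more generally for equations in which the variables separate into many groups. For the Fermat hypersurface the resulting bound lies below that of Birch. We should say at once that our method does not reach arbitrary smooth hypersurfaces, for which the question of a singly exponential bound is left unanswered.

The general theorem requires some preparation and is stated in \S\ref{sec:2}. Here we record its most concrete consequences. Throughout, $K$ is a field of characteristic zero or greater than $d$. A variety is \emph{unirational over $K$} when its function field embeds over $K$ into a finitely generated purely transcendental extension of $K$. We write $\Phi_j$ for the Fibonacci numbers, with $\Phi_1=\Phi_2=1$.

\begin{theorem}\label{thm1.1}
Let $d\ge 3$, and suppose that $K$ contains a $d$-th root of $-1$. Then the hypersurface
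\begin{equation}\label{1.1}
x_0^d+x_1^d+\ldots +x_n^d=0
\end{equation}
in $\dbP^n$ is unirational over $K$ whenever $n\ge 2\Phi_{d+1}-2$.
\end{theorem}

The hypothesis on $K$ holds when $K$ is algebraically closed, and also when $K=\dbQ$ and $d$ is odd. The bound grows like $(1.618\ldots)^d$, and for $d=6,7,8,9,10$ it takes the values $24$, $40$, $66$, $108$, $176$. For comparison, when $d=10$ the theorem of Beheshti and Riedl requires $n\ge 2^{3628800}$, and the most precise form of Cheng's bound for the general hypersurface is a little below $2^{197}$. In positive characteristic $p$, Shioda and Katsura \cite{SK} showed that \eqref{1.1} is unirational for all odd $n\ge 3$ when $-1$ is a power of $p$ modulo $d$. Their parametrisation depends on the Frobenius map and has no counterpart in characteristic zero.

For some degrees the base of the exponential can be lowered to $\sqrt 2$.

\begin{theorem}\label{thm1.2}
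Let $d\ge 3$ be a prime number or a power of $2$, and suppose that $K$ contains a $d$-th root of $-1$. Then the hypersurface \eqref{1.1} is unirational over $K$ whenever $n\ge 3\cdot 2^{\lceil d/2\rceil}-4$.
\end{theorem}

In characteristic zero, unirationality of \eqref{1.1} forces $n\ge d$. We do not know whether a bound polynomial in $d$ suffices.

The proof of Theorem \ref{thm1.1} uses only that the form is a sum of many isotropic forms in separate variables.

\begin{theorem}\label{thm1.3}
Let $d\ge 3$ and $s\ge \Phi_{d+1}-1$. Let $F^{(0)},\ldots ,F^{(s)}$ be non-zero forms of degree $d$ over $K$ in disjoint sets of variables, and suppose that each of $F^{(1)},\ldots ,F^{(s)}$ has a non-singular zero over $K$. If $F^{(0)}+\ldots +F^{(s)}$ is irreducible, then the hypersurface that it defines is unirational over $K$.
\end{theorem}

This applies in particular to diagonal equations over the rational numbers.

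\begin{corollary}\label{cor1.4}
Let $d\ge 18$ and $n\ge (d^2+1)\Phi_{d+1}$, and let $c_0,\ldots ,c_n$ be non-zero integers. When $d$ is even, suppose that at least $\Phi_{d+1}$ of them have each sign. Then the hypersurface $c_0x_0^d+\ldots +c_nx_n^d=0$ is unirational over $\dbQ$.
\end{corollary}

Brandes \cite{Bra} proved unirationality over $\dbQ$ for all non-singular forms of odd degree in sufficiently many variables. Her argument passes through \cite{HMP}, and so requires at least as many variables as that method.

Exact separation of the variables is not essential. Call two distinct variables \emph{adjacent} when they occur together in some monomial of a given form.

\begin{theorem}\label{thm1.5}
Let $K$ be algebraically closed, and let $X\subset \dbP^n$ be a smooth hypersurface of degree $d\ge 3$, defined by a form in which each variable is adjacent to at most $\Delta$ others. Then $X$ is unirational whenever $n\ge 2(\Delta+1)^3\Phi_{d+1}$.
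\end{theorem}

Our last application concerns systems of equations. Given forms $\bfF=(F_1,\ldots ,F_r)$ in $m$ variables, let $Y_s(\bfF)\subset \dbA^{2sm}$ be defined by
\begin{equation}\label{1.2}
\sum_{i=1}^s\bigl(\bfF(\bfx_i)-\bfF(\bfy_i)\bigr)={\mathbf 0}.
\end{equation}

\begin{theorem}\label{thm1.6}
Let $F_1,\ldots ,F_r$ be linearly independent forms over $\dbQ$ of positive degree, the largest of the degrees being $d\ge 2$. Then $Y_s(\bfF)$ is geometrically integral and unirational over $\dbQ$ whenever $s\ge r(1+\sqrt r)^d+r$.
\end{theorem}

When $\bfF=(x,x^2,\ldots ,x^d)$, the system \eqref{1.2} is that of the Prouhet--Tarry--Escott problem and of Vinogradov's mean value theorem. In this case $d^{d/2+o(d)}$ variables suffice for a single parametric solution to be Zariski dense. The theorem also covers the multidimensional systems studied by Parsell, Prendiville and Wooley \cite{PPW}.

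We now describe the idea of the proof for a single form $F$. We look for a rationally parametrised family of lines $\bfa+t\bfb$, covering the ambient space, along which $F$ is linear in $t$. Highly tangent lines of this kind have a long history in the subject, for which we refer to \cite{Che}. In that paper the tangency conditions are regarded as a new complete intersection, and the construction is repeated. The number of equations then grows doubly exponentially.

We instead remove the coefficients of $F(\bfa+t\bfb)$ one at a time, from the top. Say that a family has depth $j$ when this polynomial has degree $d-1-j$. Translating $t$ leaves its leading coefficient unchanged, and alters the next coefficient linearly. This is the mechanism of Weyl differencing \cite{Wey}, and of the identities used by Wright \cite{Wri} in the easier Waring problem. When the variables separate, we may translate one group of variables while leaving the others fixed. A group carrying a family of depth $i$ therefore supplies a linear parameter with which to adjust the coefficient of $t^{d-2-i}$ in the whole sum, without disturbing any higher coefficient. Groups of depths $0,1,\ldots ,j-2$, together with a few further variables which ensure that the lines still cover, yield a family of depth $j$. This recursion is the source of the Fibonacci numbers.

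The general theorem is formulated in \S\ref{sec:2}, and the language of families of lines is set up in \S\ref{sec:3}. In \S\ref{sec:4} we construct the families with which the iteration starts. Its two steps are the subject of \S\ref{sec:5}, and they are combined in \S\ref{sec:6}. In \S\ref{sec:7} we add dilations to the argument and prove Theorem \ref{thm1.2}. The remaining applications are deduced in \S\ref{sec:8}.

\section{Admissible systems}\label{sec:2}
Fix natural numbers $k_1,\ldots ,k_r$ with maximum $d\ge 2$. Let $V$ be a finite-dimensional vector space over $K$, and let $\bff=(f_1,\ldots ,f_r)$ be a system of polynomials on $V$ with $\deg f_\rho\le k_\rho$. Write $F_\rho$ for the homogeneous part of $f_\rho$ of degree $k_\rho$, and $\partial_\bfx$ for the derivative in the direction $\bfx$. We call $(V,\bff)$ an \emph{admissible block} when it is equipped with a linear subspace $\Lambda\subseteq V$ such that:

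\noindent (i) each form $F_\rho$ vanishes identically on $\Lambda$;

\noindent (ii) for each $\kappa$, the polynomials $\partial_\bfx F_\rho(\bfb)$ with $k_\rho=\kappa$, considered as polynomials in $(\bfb,\bfx)\in\Lambda\times V$, are linearly independent over $K$.

A \emph{sum of $s$ blocks} is the system
\[
\bff(\bfx_1,\ldots ,\bfx_s)=\bff^{(1)}(\bfx_1)+\ldots +\bff^{(s)}(\bfx_s)
\]
on $V=V_1\oplus\ldots\oplus V_s$, where the $(V_i,\bff^{(i)})$ are admissible blocks, not necessarily alike. For such a sum we put $\Lambda=\Lambda_1\oplus\ldots\oplus\Lambda_s$.

Define the increasing sequence $(s_j)$ by
\begin{equation}\label{2.1}
s_0=r,\qquad s_1=2r,\qquad s_{j+1}=s_j+r(s_{j-1}+1)\quad (j\ge 1).
\end{equation}
When $r=1$ one has $s_j=\Phi_{j+3}-1$. In general, let $\theta$ be the positive root of $\theta^2=\theta+r$, so that $1<\theta\le 1+\sqrt r$. Then $s_0+1\le\theta^2$ and $s_1+1\le\theta^3$, and induction gives
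\begin{equation}\label{2.2}
s_j+1\le \theta^{j+2}\le (1+\sqrt r)^{j+2}.
\end{equation}

We call a tuple of elements of an extension of $K$ \emph{generic} when its entries are algebraically independent over $K$. We say that $\bff$ has \emph{unirational generic fibre} when there are independent indeterminates $\bfu$ and $\bfh=(h_1,\ldots ,h_r)$, and a generic point $\bfx\in V\otimes K(\bfu,\bfh)$, with $\bff(\bfx)=\bfh$. The following is the main theorem of the paper.

\begin{theorem}\label{thm2.1}
A sum of at least $rs_{d-2}$ admissible blocks has unirational generic fibre.
\end{theorem}

The theorem is proved in \S\S\ref{sec:3}--\ref{sec:6}. We pass from it to a particular variety by means of the next lemma.

\begin{lemma}\label{lem2.2}
Suppose that $\bff:V\to\dbA^r$ has unirational generic fibre, and that $\bfg:W\to\dbA^r$ is a dominant polynomial map on a vector space $W$. If the variety $Y\subset V\times W$ defined by $\bff(\bfx)+\bfg(\bfy)={\mathbf 0}$ is irreducible, then it is unirational over $K$.
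\end{lemma}

\begin{proof}
Take $\bfx$, $\bfu$ and $\bfh$ as above, and let $\bfy$ be a point of $W$ whose coordinates are new indeterminates. Since $\bfg$ is dominant, the substitution $\bfh=-\bfg(\bfy)$ embeds $K(\bfu,\bfh)$ in $K(\bfu,\bfy)$, and makes $(\bfx,\bfy)$ a point of $Y$. The transcendence degree of $K(\bfx)$ over $K(\bfh)$ is $\dim V-r$, and $K(\bfu,\bfh)$ and $K(\bfy)$ are algebraically independent over $K(\bfh)$. Hence $K(\bfx,\bfy)$ has transcendence degree $\dim V+\dim W-r$ over $K$.

On the other hand, the projection $Y\to W$ is dominant, and its generic fibre is a base change of the generic fibre of $\bff$. Thus $\dim Y=\dim V+\dim W-r$. It follows that $(\bfx,\bfy)$ lies on no proper closed subset of $Y$, and the function field of $Y$ embeds in $K(\bfu,\bfy)$.
\end{proof}

Two kinds of block account for all our applications.

\medskip
\noindent\emph{(a) A single polynomial.} Let $r=1$, and let $f$ be a polynomial of degree $d$ whose leading form $F$ has a non-singular zero $\bfe$ over $K$. Take $\Lambda=K\bfe$. The polynomial $\partial_\bfx F(\beta\bfe)=\beta^{d-1}\partial_\bfx F(\bfe)$ is non-zero, so the block is admissible. Here $rs_{d-2}=\Phi_{d+1}-1$.

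A non-zero form defines a dominant map to $\dbA^1$, and a projective hypersurface is unirational when its affine cone is. Theorem \ref{thm1.3} therefore follows from Theorem \ref{thm2.1} and Lemma \ref{lem2.2}. If $\zeta^d=-1$, then $x^d+y^d$ has the non-singular zero $(1,\zeta)$. When $n\ge 2\Phi_{d+1}-2$, the form \eqref{1.1} contains $\Phi_{d+1}-1$ such pairs with at least one variable left over, and it is irreducible because the hypersurface is smooth. Thus Theorem \ref{thm1.1} follows as well.

\medskip
\noindent\emph{(b) Differences of forms.} Let $K=\dbQ$, and let $F_1,\ldots ,F_r$ be linearly independent forms of degrees $k_1,\ldots ,k_r$ in $m$ variables. Consider $\bfF(\bfx)-\bfF(\bfy)$ on $\dbQ^m\oplus\dbQ^m$, and take $\Lambda$ to be the diagonal. Condition (i) is clear. A non-trivial linear combination of the $F_\rho$ has a gradient that is not identically zero, and this gives (ii).

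\section{Families of lines}\label{sec:3}
Let $(V,\bff)$ be a sum of blocks. For $\bfa\in V$ and $\bfb\in\Lambda$, condition (i) allows us to write
\[
f_\rho(\bfa+t\bfb)=\sum_{e=0}^{k_\rho-1}c_{\rho,e}(\bfa,\bfb)t^e,
\]
where $c_{\rho,e}$ is homogeneous of degree $e$ in $\bfb$. Note that
\begin{equation}\label{3.1}
c_{\rho,k_\rho-1}(\bfa,\bfb)=\partial_\bfa F_\rho(\bfb)+(\text{a polynomial in }\bfb).
\end{equation}
We sort the coefficients with $e\ge 1$ by their distance from the top. For $0\le l\le d-2$, put
\[
I_l=\{\rho:k_\rho\ge l+2\},\qquad r_l={\rm card}(I_l),\qquad
\bfgam_l=(c_{\rho,k_\rho-1-l})_{\rho\in I_l}.
\]
Thus $1\le r_l\le r$. Each $\bfgam_l$ is the sum of the corresponding vectors for the individual blocks. When $r=1$, it is simply the coefficient of $t^{d-1-l}$. For $l\le d-3$, define the linear map $D_l:\dbA^{r_l}\to\dbA^{r_{l+1}}$ by
\[
D_l\bigl((w_\rho)_{\rho\in I_l}\bigr)=\bigl((k_\rho-1-l)w_\rho\bigr)_{\rho\in I_{l+1}}.
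\]
Our assumption on the characteristic ensures that none of these multipliers vanishes.

\begin{lemma}\label{lem3.1}
Suppose that $\bfgam_0,\ldots ,\bfgam_{l-1}$ vanish at $(\bfa,\bfb)$, where $0\le l\le d-2$. Then replacing $\bfa$ by $\bfa+\mu\bfb$ has the following effects.

\noindent{\rm (a)} The vectors $\bfgam_0,\ldots ,\bfgam_l$ are unchanged. If $l\le d-3$, then $\mu D_l\bfgam_l$ is added to $\bfgam_{l+1}$.

\noindent{\rm (b)} The value $f_\rho(\bfa)$ is unchanged when $k_\rho\le l+1$. When $k_\rho=l+2$, the quantity $\mu c_{\rho,1}$ is added to it, and $c_{\rho,1}$ is an entry of $\bfgam_l$.
\end{lemma}

\begin{proof}
The polynomial $f_\rho(\bfa+t\bfb)$ is constant in $t$ when $k_\rho\le l+1$, and otherwise has degree at most $\delta=k_\rho-1-l$. Replacing $t$ by $t+\mu$ preserves the coefficient of $t^\delta$, and adds $\delta\mu$ times that coefficient to the coefficient of $t^{\delta-1}$.
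\end{proof}

A \emph{family} on $V$ is a pair $\bfa\in V\otimes E$, $\bfb\in\Lambda\otimes E$, where $E$ is a finitely generated purely transcendental extension of $K$. We write $\bfgam_l$ for $\bfgam_l(\bfa,\bfb)$. The family is \emph{covering} when $\bfa$ is generic. We need three special kinds of covering family.

\smallskip
\noindent (1) It has \emph{depth $j$} when $\bfgam_0,\ldots ,\bfgam_{j-1}$ vanish and $\bfgam_j$ is generic.

\noindent (2) It is \emph{full to order $j$} when the tuple $(\bfa,\bfgam_0,\ldots ,\bfgam_{j-1})$ is generic.

\noindent (3) It is a \emph{regulator of length $j$} when $E=K(\bfgam_0,\ldots ,\bfgam_{j-1},\bfu)$ for some $\bfu$ such that $(\bfgam_0,\ldots ,\bfgam_{j-1},\bfu)$ is generic.

\smallskip
In a regulator, then, the first $j$ vectors $\bfgam_l$ are among the parameters and can be prescribed rationally. Depth is defined for $0\le j\le d-2$, and the other two notions for $0\le j\le d-1$.

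Three conventions will be used without further comment. First, families on different blocks are always taken in independent sets of indeterminates, and are joined by taking direct sums. Second, a surplus block may be attached to any family by giving it indeterminate coordinates for $\bfa$ and taking $\bfb={\mathbf 0}$. This preserves each of the properties above. Third, a covering family remains covering when $\bfa$ is translated on some of the blocks by multiples of $\bfb$, with new indeterminates as multipliers. Indeed, an algebraic relation among the new coordinates would persist when these indeterminates are set to zero.

All our non-degeneracy statements come from the following observation. For the Jacobian matrices of a system of forms, a statement of this kind is \cite[Lemma 4.1]{PPW}.

\begin{lemma}\label{lem3.2}
Let $M_1,\ldots ,M_m$ be matrices with $m$ rows, whose entries are rational functions over $K$ in disjoint sets of indeterminates. Suppose that the rows of each $M_i$ are linearly independent over $K$. Then $(M_1\,|\ldots |\,M_m)$ has rank $m$.
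\end{lemma}

\begin{proof}
Suppose that $(M_1\,|\ldots |\,M_{i-1})$ has rank less than $m$. Then it is annihilated by a non-zero row vector over the field $L$ generated by the indeterminates of these matrices. By linear disjointness, the rows of $M_i$ remain linearly independent over $L$, so this vector does not annihilate $M_i$. Each new matrix therefore raises the rank until it reaches $m$.
\end{proof}

\section{The initial families}\label{sec:4}
Full families, and regulators of length $2$, can be obtained from few blocks. In both constructions we begin by taking the coordinates of $\bfa\in V$ and $\bfb\in\Lambda$ to be independent indeterminates.

\begin{lemma}\label{lem4.1}
Let $1\le j\le d-1$. Any sum of $jr$ blocks carries a family that is full to order $j$.
\end{lemma}

\begin{proof}
The tuple $(\bfgam_0,\ldots ,\bfgam_{j-1})$ has at most $jr$ entries. If its Jacobian matrix with respect to $\bfb$ has full row rank, then these entries are algebraically independent over $K(\bfa)$, as required. By Lemma \ref{lem3.2}, it suffices to show that for a single block the rows of this matrix are linearly independent over $K$.

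Suppose otherwise. Then some non-trivial $K$-linear combination of the polynomials $c_{\rho,e}$ with $1\le e\le k_\rho-1$ has vanishing derivatives with respect to $\bfb$. By Euler's identity, each of its homogeneous components in $\bfb$ vanishes. Hence there are $e\ge 1$ and constants $\lambda_\rho$, not all zero and supported on the indices with $k_\rho\ge e+1$, for which $\sum_\rho\lambda_\rho c_{\rho,e}=0$.

Put $G=\sum_\rho\lambda_\rho f_\rho$. Replacing $\bfa$ by $\bfa+t\bfb$ in the last identity, we find that the $e$-th derivative of $G(\bfa+t\bfb)$ with respect to $t$ is identically zero. This polynomial thus has degree less than $e$ in $t$. Let $\kappa$ be the largest $k_\rho$ with $\lambda_\rho\ne 0$. Since $\kappa-1\ge e$, the coefficient of $t^{\kappa-1}$ vanishes. But by \eqref{3.1}, the part of this coefficient that is linear in $\bfa$ is
\[
\sum_{k_\rho=\kappa}\lambda_\rho\,\partial_\bfa F_\rho(\bfb),
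\]
which is non-zero by condition (ii). This contradiction proves the lemma.
\end{proof}

A family that is full to order $1$ has depth $0$. In particular, any sum of $r$ blocks carries a family of depth $0$.

\begin{lemma}\label{lem4.2}
Suppose that $d\ge 3$. Any sum of $r$ blocks carries a regulator of length $2$.
\end{lemma}

\begin{proof}
By \eqref{3.1}, the contribution of the $i$-th block to $\bfgam_0$ has the shape
\[
\bfw_i=M_i(\bfb_i)\bfa_i+\bfv_i(\bfb_i).
\]
The row of $M_i$ indexed by $\rho$ is homogeneous of degree $k_\rho-1$ in $\bfb_i$. Condition (ii) therefore shows that the rows of $M_i$ are linearly independent over $K$, and by Lemma \ref{lem3.2} the matrix $(M_1\,|\ldots |\,M_r)$ has rank $r_0$. We may consequently solve for $r_0$ of the coordinates of $\bfa$ in terms of $\bfgam_0$ and the other coordinates of $\bfa$ and $\bfb$. Denoting these other coordinates by $\bfu$, we have $K(\bfa,\bfb)=K(\bfgam_0,\bfu)$.

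Now replace $\bfa_i$ by $\bfa_i+\mu_i\bfb_i$ for $1\le i\le r_1$, with new indeterminates $\mu_i$. By Lemma \ref{lem3.1}(a) with $l=0$, this preserves $\bfgam_0$ and adds $\sum_i\mu_iD_0\bfw_i$ to $\bfgam_1$. The entries of each $D_0\bfw_i$ are linearly independent over $K$, because the rows of $M_i$ are. By Lemma \ref{lem3.2}, these $r_1$ vectors form an invertible matrix. We can thus solve for $\bfmu$, and for the translated family we have
\[
K(\bfgam_0,\bfu,\bfmu)=K(\bfgam_0,\bfgam_1,\bfu).
\]
The two lists of generators have the same length, so the second is generic. The family is covering, and hence is a regulator of length $2$.
\end{proof}

\section{The regulating and cancelling steps}\label{sec:5}
We next show that deep families produce longer regulators, and that regulators produce deeper families.

\begin{lemma}\label{lem5.1}
Let $1\le j\le d-2$. Suppose that $V'$ carries a regulator of length $j$, and that each of $V_1,\ldots ,V_r$ carries a family of depth $j-1$. Then $V'\oplus V_1\oplus\ldots\oplus V_r$ carries a regulator of length $j+1$.
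\end{lemma}

\begin{proof}
We need only the first $r_j$ of the spaces $V_i$. Let the regulator be defined over $K(\bfgam'_0,\ldots ,\bfgam'_{j-1},\bfu)$. Let the family $(\bfa_i,\bfb_i)$ on $V_i$ be defined over $K(\bfu_i)$, and write $\bfw_i$ for its vector $\bfgam_{j-1}$. Replace $\bfa_i$ by $\bfa_i+\mu_i\bfb_i$ and form the direct sum, which is a covering family. By Lemma \ref{lem3.1}(a), it satisfies
\begin{align*}
\bfgam_l&=\bfgam'_l\qquad (0\le l\le j-2),\\
\bfgam_{j-1}&=\bfgam'_{j-1}+\sum_i\bfw_i,\\
\bfgam_j&=\bfv+\sum_i\mu_iD_{j-1}\bfw_i,
\end{align*}
where $\bfv$ does not involve $\bfmu$. The vectors $D_{j-1}\bfw_i$ are generic and involve disjoint sets of indeterminates, so they form an invertible matrix. The displayed equations can therefore be solved in turn for $\bfgam'_0,\ldots ,\bfgam'_{j-1}$ and $\bfmu$. It follows that the field of definition is
\[
K(\bfgam_0,\ldots ,\bfgam_j,\bfu,\bfu_1,\ldots ,\bfu_{r_j}).
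\]
The number of generators has not changed, and so they are algebraically independent.
\end{proof}

If we simply set the prescribed coefficients of a regulator equal to zero, the resulting lines might no longer cover. We avoid this difficulty by cancelling the coefficients against those of a full family.

\begin{lemma}\label{lem5.2}
Let $1\le j\le d-2$, and suppose that one of the following holds:

\noindent{\rm (a)} $V'$ carries a regulator of length $j$, and $V''$ carries a family that is full to order $j+1$;

\noindent{\rm (b)} $V'$ carries a regulator of length $j+1$, and $V''$ carries a family that is full to order $j$.

\noindent Then $V'\oplus V''$ carries a family of depth $j$.
\end{lemma}

\begin{proof}
Write the field of definition of the regulator as $K(\bfgam'_0,\ldots ,\bfgam'_{j-1},\bfu)$, with algebraically independent generators. In case (b), we include the entries of $\bfgam'_j$ in $\bfu$. Let the full family $(\bfa'',\bfb'')$ be defined over $E''$. The tuple $(\bfgam''_0,\ldots ,\bfgam''_{j-1},\bfu)$ is generic, and so the substitution
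\[
\bfgam'_l=-\bfgam''_l\qquad (0\le l\le j-1)
\]
identifies the field of definition of the regulator with the subfield
\[
L=K(\bfgam''_0,\ldots ,\bfgam''_{j-1},\bfu)
\]
of $E''(\bfu)$. The direct sum of the two families is now a family over the purely transcendental field $E''(\bfu)$, and its vectors $\bfgam_0,\ldots ,\bfgam_{j-1}$ vanish.

The point $\bfa'$ of the regulator is generic and has coordinates in $L$. By fullness, the coordinates of $\bfa''$ are algebraically independent over $L$. Hence $(\bfa',\bfa'')$ is generic, and the family is covering.

It remains to consider $\bfgam_j=\bfgam'_j+\bfgam''_j$. In case (a), the entries of $\bfgam''_j$ are algebraically independent over $L$, which contains those of $\bfgam'_j$. In case (b), the entries of $\bfgam'_j$ are algebraically independent over $E''$, which contains those of $\bfgam''_j$. In either case $\bfgam_j$ is generic.
\end{proof}

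\section{The iterative process}\label{sec:6}
We now alternate the two steps of \S\ref{sec:5}, counting the blocks that are consumed.

\begin{lemma}\label{lem6.1}
For $0\le j\le d-2$, any sum of $s_j$ blocks carries a family of depth $j$.
\end{lemma}

\begin{proof}
The case $j=0$ was noted after Lemma \ref{lem4.1}. When $j=1$, apply Lemma \ref{lem5.2}(b) to a regulator of length $2$ and a family that is full to order $1$. By Lemmas \ref{lem4.2} and \ref{lem4.1}, these require $2r=s_1$ blocks in all.

For $j\ge 2$, put $m_j=s_j-(j+1)r$. From \eqref{2.1} we obtain
\[
m_2=r^2\qquad\text{and}\qquad m_{j+1}=m_j+rs_{j-1}.
\]
We prove by induction on $j$, for $2\le j\le d-2$, both the assertion of the lemma and the statement that any sum of $m_j$ blocks carries a regulator of length $j$.

For $j=2$, the regulator is supplied by Lemma \ref{lem4.2}. For $j\ge 3$, the inductive hypothesis provides a regulator of length $j-1$ on $m_{j-1}$ blocks, and $r$ families of depth $j-2$ on $s_{j-2}$ blocks each. Lemma \ref{lem5.1} combines them into a regulator of length $j$ on $m_j$ blocks. In either case, a further $(j+1)r$ blocks carry a family that is full to order $j+1$. Lemma \ref{lem5.2}(a) then gives a family of depth $j$ on $s_j$ blocks, completing the induction.
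\end{proof}

One last translation allows us to prescribe the value of $\bff$ itself.

\begin{lemma}\label{lem6.2}
Let $V=W_1\oplus\ldots\oplus W_r$, where each $W_\rho$ is a non-empty sum of blocks. Suppose that $W_\rho$ carries a family of depth $k_\rho-2$ whenever $k_\rho\ge 2$. Then $\bff$ has unirational generic fibre.
\end{lemma}

\begin{proof}
When $k_\rho\ge 2$, let $(\bfa_\rho,\bfb_\rho)$ be the given family on $W_\rho$. When $k_\rho=1$, take both $\bfa_\rho$ and $\bfb_\rho$ to be points of $W_\rho$ with indeterminate coordinates, with no requirement that $\bfb_\rho$ lie in $\Lambda$. Let $\bfu$ denote all the parameters involved, and put
\[
\bfx=(\bfa_1+\mu_1\bfb_1,\ldots ,\bfa_r+\mu_r\bfb_r),\qquad \bfh=\bff(\bfx).
\]
The point $\bfx$ is generic, as one sees by setting $\bfmu={\mathbf 0}$.

Suppose that $k_\sigma=\kappa$. By Lemma \ref{lem3.1}(b), the value $h_\sigma$ does not involve any $\mu_\rho$ with $k_\rho>\kappa$. Moreover,
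\begin{equation}\label{6.1}
h_\sigma=\sum_{k_\rho=\kappa}w_{\sigma\rho}\mu_\rho+P_\sigma,
\end{equation}
where $w_{\sigma\rho}\in K(\bfu)$, and $P_\sigma$ is a polynomial over $K(\bfu)$ in the $\mu_\rho$ with $k_\rho<\kappa$. When $\kappa\ge 2$, the column $(w_{\sigma\rho})_\sigma$ consists of distinct entries of the generic vector $\bfgam_{\kappa-2}$ of the family on $W_\rho$. When $\kappa=1$, it consists of the linear forms $F_\sigma(\bfb_\rho)$, which are linearly independent by condition (ii). In both cases Lemma \ref{lem3.2} shows that the square matrix $(w_{\sigma\rho})_{k_\sigma=k_\rho=\kappa}$ is invertible.

We may therefore solve the equations \eqref{6.1} for $\bfmu$, in order of increasing $\kappa$. Thus $K(\bfu,\bfmu)=K(\bfu,\bfh)$. It follows that $(\bfu,\bfh)$ is generic and that $\bfx$ is defined over $K(\bfu,\bfh)$, which is the desired conclusion.
\end{proof}

Theorem \ref{thm2.1} now follows. Divide the blocks into $r$ groups, each containing at least $s_{d-2}$ blocks. Since $s_{k_\rho-2}\le s_{d-2}$ whenever $k_\rho\ge 2$, Lemma \ref{lem6.1} supplies the families required by Lemma \ref{lem6.2}.

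\section{The use of dilations}\label{sec:7}
In this section $r=1$, and every block is a form of degree $d$. We write $F$ for the sum of the blocks under consideration, and $\gamma_l$ for the scalar $\bfgam_l$. Homogeneity sometimes allows a single family to regulate two coefficients.

\begin{lemma}\label{lem7.1}
Let $0\le j\le d-3$, and suppose that $\delta=d-1-j$ is coprime to $d$. If $V'$ carries a regulator of length $j$, and $V''$ carries a family of depth $j$, then $V'\oplus V''$ carries a regulator of length $j+2$. When $j=0$, the space $V'$ may be omitted.
\end{lemma}

\begin{proof}
Let the regulator be defined over $K(\gamma'_0,\ldots ,\gamma'_{j-1},\bfu')$. Let $(\bfa,\bfb)$ be the family on $V''$, defined over $K(\bfu'')$, and let $w\ne 0$ be its coefficient $\gamma_j$. Choose integers $p$ and $q$ with $pd+q\delta=1$. For a new indeterminate $\lambda$, we have
\[
F(\lambda^p\bfa+t\lambda^{p+q}\bfb)=\lambda^{pd}F(\bfa+\lambda^qt\bfb),
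\]
which is a polynomial in $t$ of degree $\delta$ with leading coefficient $\lambda w$. Now take the family
\[
(\lambda^p\bfa+\mu\lambda^{p+q}\bfb,\ \lambda^{p+q}\bfb)
\]
on $V''$. It is covering, as one sees by putting $\lambda=1$ and $\mu=0$. By Lemma \ref{lem3.1}(a), its direct sum with the regulator satisfies
\[
\gamma_l=\gamma'_l\quad (l<j),\qquad \gamma_j=v_0+\lambda w,\qquad \gamma_{j+1}=v_1+\delta\mu\lambda w.
\]
Here $v_0$ involves neither $\lambda$ nor $\mu$, and $v_1$ does not involve $\mu$. We can solve first for $\lambda$ and then for $\mu$. The field of definition is therefore $K(\gamma_0,\ldots ,\gamma_{j+1},\bfu',\bfu'')$, with the same number of generators as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
When $d$ is an odd prime or a power of $2$, the integer $d-1-j$ is coprime to $d$ for every even $j$ with $0\le j\le d-3$. Put $T_i=3\cdot 2^i-2i-3$, so that
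\[
T_0=0\qquad\text{and}\qquad T_{i+1}=2T_i+2i+1.
\]
We claim that any $T_i$ blocks carry a regulator of length $2i$ when $2i\le d-1$, and that any $T_i+2i+1$ blocks carry a family of depth $2i$ when $2i\le d-2$. For $i=0$, the first claim is vacuous and the second follows from Lemma \ref{lem4.1}. For $i\ge 1$, the first claim follows by Lemma \ref{lem7.1} from the two claims for $i-1$. The second then follows from Lemmas \ref{lem4.1} and \ref{lem5.2}(a).

When $d$ is even, take $i=d/2-1$. This gives a family of depth $d-2$ on $3\cdot 2^{d/2-1}-2$ blocks. When $d$ is odd, take $i=(d-1)/2$, and apply Lemma \ref{lem5.2}(b) with $j=d-2$. This gives a family of depth $d-2$ on
\[
T_i+d-2=3\cdot 2^{(d-1)/2}-4
\]
blocks. In both cases $3\cdot 2^{\lceil d/2\rceil-1}-2$ blocks suffice, and by Lemma \ref{lem6.2} their sum has unirational generic fibre. When $n\ge 3\cdot 2^{\lceil d/2\rceil}-4$, the form \eqref{1.1} contains this number of blocks $x^d+y^d$ with at least one variable to spare. An application of Lemma \ref{lem2.2} completes the proof.
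\end{proof}

\section{Applications to Diophantine equations and sparse forms}\label{sec:8}
It remains to deduce Corollary \ref{cor1.4} and Theorems \ref{thm1.5} and \ref{thm1.6}.

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Davenport and Lewis \cite{DL} proved that a diagonal form of degree $d\ge 18$ with non-zero integer coefficients, in at least $d^2+1$ variables, has a non-trivial integral zero, provided that when $d$ is even the coefficients do not all have the same sign. Such a zero is automatically non-singular.

Our hypotheses allow us to select $\Phi_{d+1}-1$ disjoint sets of $d^2+1$ variables, each of which includes coefficients of both signs when $d$ is even, and some variables remain unused. The hypersurface is smooth, and hence irreducible. The conclusion follows from Theorem \ref{thm1.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.5}]
Let $F$ define $X$, and consider the adjacency graph on the variables. A ball of radius $3$ has at most $(\Delta+1)^3$ vertices. We may therefore choose greedily a set $S$ of $2\Phi_{d+1}$ variables whose mutual distances are at least $4$.

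Suppose that $x_i\in S$, and that $x_i^d$ does not occur in $F$. The $i$-th coordinate point is then a smooth point of $X$, so some monomial $x_i^{d-1}x_j$ occurs in $F$. In this case we form the pair $\{x_i,x_j\}$. The restriction of $F$ to these two variables has the non-singular zero $(1,0)$. The remaining elements of $S$ are paired arbitrarily, with at most one left over. On such a pair $F$ restricts to $\alpha x^d+\beta y^d$ with $\alpha\beta\ne 0$, and this too has a non-singular zero. We obtain at least $\Phi_{d+1}$ disjoint pairs, and we keep exactly $\Phi_{d+1}$ of them. By the choice of $S$, no monomial of $F$ involves two different pairs.

Let $\bfz$ denote the other variables, and put $L=K(\bfz)$. Over $L$, the polynomial $F$ is a sum of $\Phi_{d+1}$ polynomials in the separate pairs, the terms involving only $\bfz$ being absorbed into the last of them. Their leading forms are the binary forms just considered, so each is an admissible block by \S\ref{sec:2}(a). Apply Theorem \ref{thm2.1} over $L$ to all but the last, and take the last as the map $\bfg$ in Lemma \ref{lem2.2}. Since $F$ is irreducible over $L$ by Gauss's lemma, the affine hypersurface $F=0$ is unirational over $L$. Its function field is that of the affine cone over $X$, and $L$ is purely transcendental over $K$. Hence $X$ is unirational over $K$.
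\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.6}]
We first prove that $Y=Y_s(\bfF)$ is geometrically integral, working over $\overline\dbQ$. Let $Z\subset\dbA^{2sm}$ be the set on which the Jacobian matrix of \eqref{1.2} has rank less than $r$. At a point of $Z$, there exists $\lambda\in\dbP^{r-1}$ for which the gradient of $\sum_\rho\lambda_\rho F_\rho$ vanishes at every $\bfx_i$ and every $\bfy_i$. This gradient is not identically zero, and so
\[
\dim Z\le r-1+2s(m-1).
\]
Every component of $Y$ has dimension at least $2sm-r$. Since $s>r$, the set $Z$ meets each component in codimension at least $2$. Thus $Y$ is a complete intersection that is non-singular in codimension $1$, and by Serre's criterion it is normal. Its components are consequently disjoint. But each is invariant under scaling, and so contains the origin. Hence $Y$ is geometrically integral.

By \S\ref{sec:2}(b), each summand in \eqref{1.2} is an admissible block. The hypothesis on $s$ and the bound \eqref{2.2} give $s-r\ge rs_{d-2}$. By Theorem \ref{thm2.1}, the sum $\bff$ of the first $s-r$ summands has unirational generic fibre. Let $\bfg$ be the sum of the last $r$ summands. The gradients of $F_1,\ldots ,F_r$ are linearly independent over $\dbQ$, so Lemma \ref{lem3.2} shows that the Jacobian matrix of $\bfg$ has rank $r$. Thus $\bfg$ is dominant, and Lemma \ref{lem2.2} shows that $Y$ is unirational over $\dbQ$.
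\end{proof}

\end{document}
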